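\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\ALH}{\mathrm{ALH}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\im}{\operatorname{Im}}

\title[Surjectivity of the period maps]{A short proof of the surjectivity of the period maps for gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from the known existence theorems for Ricci-flat metrics on complements of anticanonical divisors, we give a short proof of the theorem of Lee and Lin that every point of an $\ALH^*$, $\ALG$ or $\ALG^*$ period domain comes from a gravitational instanton. One deformation serves for all topological types. The centres of certain blow-ups slide along the anticanonical divisor, and the class of the holomorphic $2$-form is an affine function of their displacements.
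\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gravitational instanton is a complete non-compact hyperk\"ahler $4$-manifold whose curvature is square integrable. By Sun--Zhang \cite{SZ}, a non-flat one has an end of type $\mathrm{ALE}$, $\mathrm{ALF}$, $\ALG$, $\ALH$, $\ALG^*$ or $\ALH^*$. Once the underlying manifold and the model at infinity are fixed, the classification comes down to two questions, which Kronheimer \cite{Kro} settled in the $\mathrm{ALE}$ case.
\begin{enumerate}
\item Is an instanton determined by its periods, that is, by the classes $([\omega],[\Omega])$ of its K\"ahler form and its holomorphic $2$-form?
\item Which periods occur?
\end{enumerate}

For the types $\ALH^*$, $\ALG$ and $\ALG^*$, the first question was treated by Collins--Jacob--Lin \cite{CJL} and Chen--Viaclovsky--Zhang \cite{CVZ}, and the second was answered by Lee--Lin \cite{LL}. Their proof has three steps. They realize $[\Omega]$ on the complement of an anticanonical divisor $D$ in a rational surface $Y$, move $[\omega]$ into the K\"ahler cone by reflections, and solve the Monge--Amp\`ere equation. The first step is the long one. It uses an induction on the degree for $\ALH^*$, and a separate study of cubic pencils for each of eleven Kodaira types. In the $\ALG$ case there is another proof in \cite{CVZ}. More recently, periods of $\ALG$ and $\ALG^*$ type have been realized by Hitchin moduli spaces \cite{FMSW,DFY,Cao1,Cao2}. That route gives more information, but it needs the asymptotic analysis of the $L^2$ metric and does not cover $\ALH^*$.

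This paper keeps the three steps and removes the case analysis. In \S\ref{ss:triples} we factor a morphism $Y\to\PP^2$ so that the blow-ups at smooth points of the anticanonical divisor come last. Their exceptional classes $e_j$ span the image of $\HH^2(Y)$ in $\HH^2(Y\setminus D)$. In \S\ref{ss:slide} we slide the $j$-th centre by $t_j\in\C$ and obtain
\[
[\Omega_t]=[\Omega]+\textstyle\sum_j t_je_j
\]
from Stokes' theorem. This realizes $[\Omega]$ in the $\ALH^*$ case (\S\ref{ss:alh}--\S\ref{ss:two-forms}). In \S\ref{ss:kahler} one minimization over a group of Dehn twists produces the K\"ahler class for all three types, and \S\ref{ss:alh-surj} concludes the $\ALH^*$ case. In \S\ref{ss:elliptic} we check that sliding with $\sum t_j=0$ keeps an elliptic surface elliptic and preserves its invariants at infinity. The $\ALG$ and $\ALG^*$ cases follow in \S\ref{ss:alg}--\S\ref{ss:alg-surj}. Altogether we obtain the main theorem of \cite{LL}.

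\begin{thm}[= Theorems \ref{main1} and \ref{main2}]
For every $\ALH^*$, $\ALG$ or $\ALG^*$ model, each point of the period domain is the period of a marked gravitational instanton asymptotic to that model.
\end{thm}

No result of \cite{LL} is used. The analytic input consists of the existence of a metric in a given K\"ahler class on a given surface (Theorems \ref{thm:TY} and \ref{thm:Hein}), and of the compactification of the reference instanton (Theorem \ref{thm:unif}). These results predate \cite{LL}, which also builds on them.

Several of the ideas below have earlier sources. Prescribing periods by moving blow-up centres goes back to Looijenga \cite{Lo} when $D$ is a cycle of rational curves; see also \cite{GHK,Fr}. Hitchin \cite{Hit} identified the motion of a centre with the Poisson deformation attached to the exceptional class. For additive $D$, Sakai \cite{Sak} computed the periods type by type, and the criterion in Lemma \ref{lem:elliptic} belongs to his theory; see also \cite{CT}. The minimization in \S\ref{ss:kahler} is the usual chamber argument for K3 surfaces, and the correction of a class by components of $D$ appears in \cite{LL}. Our contribution is to run the construction without normal forms or equations for $Y$. This rests on Lemma \ref{lem:factor}, Proposition \ref{prop:affine} and, for the continuous parameter of an $\ALG^*$ end, Lemma \ref{lem:invariants}.

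\section{The period domain in the \texorpdfstring{$\ALH^*$}{ALH*} case}

The results of \S\ref{ss:triples}, \S\ref{ss:slide} and \S\ref{ss:kahler} include elliptic surfaces and will be used again in \S\ref{s:alg}.

\subsection{Anticanonical triples}\label{ss:triples}

\begin{defn}
A \emph{triple} $(Y,D,\Omega)$ is a smooth projective rational surface $Y$ with a rational $2$-form $\Omega$ of divisor $-D$, of one of the following two kinds.
\begin{itemize}
\item \emph{Del Pezzo of degree $d$}: $D$ is a smooth irreducible curve and $D^2=d>0$. Thus $Y$ is a weak del Pezzo surface.
\item \emph{Elliptic}: $Y$ has a relatively minimal elliptic fibration with a section, and $D$ is a fibre of type $\mathrm{II}$, $\mathrm{III}$, $\mathrm{IV}$, $\mathrm{II}^*$, $\mathrm{III}^*$, $\mathrm{IV}^*$ or $\mathrm{I}_\nu^*$, $0\le\nu\le4$.
\end{itemize}
We always write $X=Y\setminus D$.
\end{defn}

Let $T\cong\HH^1(D,\Z)$ be the kernel of $\HH_2(X,\Z)\to\HH_2(Y,\Z)$. With real or complex coefficients,
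\begin{equation}\label{eq:image}
\text{a class in $\HH^2(X)$ extends to $Y$ if and only if it vanishes on $T$.}
\end{equation}
For a del Pezzo triple, $T$ has a basis $\gamma_1,\gamma_2$ consisting of the tubes over an oriented basis of $\HH_1(D,\Z)$. By the residue formula, $\int_{\gamma_2}\Omega/\int_{\gamma_1}\Omega$ is the corresponding modulus of $D$ in the upper half plane $\mathfrak h$. For an elliptic triple $T=0$, and we write $F\in\HH_2(X,\Z)$ for the fibre class.

In both cases $D$ is nef. By the classification of rational surfaces with $-K_Y$ nef, there is a birational morphism $Y\to\PP^2$ unless $Y$ is $\PP^1\times\PP^1$ or $\mathbb F_2$. A \emph{smooth point} of a divisor will mean a point of multiplicity one, so it never lies on a multiple component.

\begin{lem}\label{lem:factor}
Let $(Y,D,\Omega)$ be a triple with a birational morphism to $\PP^2$. There is a sequence of blow-ups $Y=Y^n\to\dots\to Y^0=\bar Y$, each centred at a smooth point of the polar divisor of $\Omega$, such that the classes $e_1,\dots,e_n$ of the total transforms of the exceptional curves span the image of $\HH^2(Y,\C)\to\HH^2(X,\C)$.
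\end{lem}

\begin{proof}
Factor $Y\to\PP^2$ into blow-ups of points. The form $\Omega$ has no zeros on any intermediate surface. If a centre has multiplicity $m$ on the polar divisor, then $\Omega$ has a pole of order $m-1$ on the new exceptional curve, so $m\ge1$. If $m=1$, the new polar divisor is the strict transform and maps isomorphically to the old one. Every later centre lying over this one then has $m=1$ too. We may therefore perform all the blow-ups with $m\ge2$ first.

Call the result $\bar Y$, with polar divisor $\bar D$. Every exceptional curve of $\bar Y\to\PP^2$ is a component of $\bar D$, and $\bar D$ pushes forward to a cubic. So the components of $\bar D$ span $\HH^2(\bar Y,\C)$. Hence $\HH^2(Y,\C)$ is spanned by the $e_j$ and the components of $D$, and the latter restrict to zero on $X$.
\end{proof}

\subsection{Constructions of \texorpdfstring{$(Y,D)$}{(Y,D)} by sliding the centres}\label{ss:slide}

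Keep this notation, and let $\bar D^\circ$ be the set of smooth points of $\bar D$. Near each of them there are coordinates in which
\begin{equation}\label{eq:local}
\Omega=\frac1{2\pi i}\,\frac{dy}{y}\wedge dx .
\end{equation}
The residue $\rho=dx|_{y=0}$ is a well-defined regular $1$-form on $\bar D^\circ$ without zeros. Since $\bar D\cong D$ as schemes, $\bar D^\circ$ is an elliptic curve or, by Kodaira's list, a disjoint union of affine lines. The vector field dual to $\rho$ therefore generates translations, and its flow exists for all complex times.

Let $p_1,\dots,p_n\in\bar D^\circ$ be the images of the centres; they need not be distinct. For $t\in\C^n$, let $p_j(t)$ be the image of $p_j$ under the flow at time $t_j$. Blow up $\bar Y\times\C^n$ along the graph of $p_1(t)$. The strict transform of $\bar D\times\C^n$ is again $\bar D\times\C^n$, so we can blow up the graph of $p_2(t)$ inside it, and so on. We obtain a smooth proper family $\mathcal Y\to\C^n$ with a divisor $\mathcal D\cong\bar D\times\C^n$. On the fibre $Y_t$, the pullback $\Omega_t$ of $\Omega$ has divisor $-D_t$. The fibre over $0$ is $(Y,D,\Omega)$.

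The family $\mathcal X=\mathcal Y\setminus\mathcal D\to\C^n$ is differentiably locally trivial. Indeed, $(\mathcal Y,\mathcal D)$ is a product near the points of $\mathcal D$ over $\bar D\setminus\bar D^\circ$, and $\mathcal D$ is smooth over $\C^n$ at its other points. So a partition of unity lifts vector fields on $\C^n$ to vector fields on $\mathcal Y$ whose flows preserve $\mathcal D$. As $\C^n$ is contractible, the resulting diffeomorphisms $X\to X_t$ identify the cohomology groups canonically.

\begin{prop}\label{prop:affine}
For all $t\in\C^n$ we have $[\Omega_t]=[\Omega]+\sum_j t_j\,e_j|_X$. Consequently every $\varphi\in\HH^2(X,\C)$ which agrees with $[\Omega]$ on $T$ equals $[\Omega_t]$ for some $t$.
\end{prop}

\begin{proof}
Let $\gamma\in\HH_2(X,\Z)$. The function $\int_\gamma\Omega_t$ is smooth in $t$, and we must show that its differential is $\sum e_j(\gamma)\,dt_j$. It suffices to work over the dense open set where the points $p_j(t)$ are distinct. There the exceptional divisors $\mathcal E_j\subset\mathcal Y$ are smooth and disjoint.

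Let $\widetilde\Omega$ be the pullback of $\Omega$ under $\mathcal X\to\bar Y$. It is closed, and holomorphic away from the $\mathcal E_j$. In the coordinates \eqref{eq:local}, normalized so that $x(p_j(t))=t_j$, the blow-up is given near $\mathcal E_j\cap\mathcal X$ by $x=t_j+yv$, and $\mathcal E_j=\{y=0\}$. Thus
\[
2\pi i\,\widetilde\Omega=dy\wedge dv+\frac{dy}{y}\wedge dt_j .
\]
Choose a hermitian metric on $\mathcal O(\mathcal E_j)$, let $\sigma_j$ be the canonical section, and put $\theta_j=\frac{1}{2\pi i}\partial\log|\sigma_j|^2$. Locally $2\pi i\,\theta_j-dy/y$ is smooth, and $-d\theta_j$ is the Chern form $\chi_j$ of $\mathcal O(\mathcal E_j)$. Hence
\[
\eta=\widetilde\Omega-\sum_j\theta_j\wedge dt_j
\]
is smooth across the $\mathcal E_j$, restricts to $\Omega_t$ on $X_t$, and satisfies $d\eta=\sum dt_j\wedge\chi_j$. Now apply Stokes' theorem to the $3$-chain swept out by $\gamma$ along a path in the base, using $\int_\gamma\chi_j=e_j(\gamma)$. This proves the formula. The last assertion follows from \eqref{eq:image} and Lemma \ref{lem:factor}.
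\end{proof}

\subsection{\texorpdfstring{$\ALH^*$}{ALH*} gravitational instantons and their periods}\label{ss:alh}

We normalize hyperk\"ahler structures by $2\omega^2=\Omega\wedge\bar\Omega$. An instanton $(X,\omega,\Omega)$ is \emph{asymptotic} to a model $(\omega_{\rm mod},\Omega_{\rm mod})$ if some diffeomorphism $\Phi$ from the end of the model to the complement of a compact set in $X$ satisfies
\[
|\nabla^k(\Phi^*\omega-\omega_{\rm mod})|+|\nabla^k(\Phi^*\Omega-\Omega_{\rm mod})|=O(r^{-k-\delta})
\]
for some $\delta>0$ and all $k\ge0$. Here $r$ is the distance from a fixed point.

Let $D$ be an elliptic curve of modulus $\tau$, and let $\Omega_D$ be any holomorphic $1$-form for which $\omega_D=\frac i2\Omega_D\wedge\bar\Omega_D$ has area $2\pi d$. Take a hermitian line bundle on $D$ with curvature form $\omega_D$ and local fibre coordinate $w$. For $c>0$, the \emph{Calabi model of type $(d,\tau,c)$} is a punctured neighbourhood of the zero section with
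\[
\omega_{\rm mod}=\tfrac{2c}{3}\,i\partial\bar\partial\bigl(-\log\|\cdot\|^2\bigr)^{3/2},\qquad
\Omega_{\rm mod}=c\,\Omega_D\wedge\frac{dw}{w}.
\]
The periods of $\Omega_{\rm mod}$ on the tubes form a lattice of covolume $(2\pi)^3c^2d$. An instanton asymptotic to such a model is $\ALH^*$ \emph{of type $(d,\tau,c)$}.

Fix a reference del Pezzo triple $(Y_\rf,D_\rf,\Omega_\rf)$ of degree $d\in\{1,\dots,9\}$. Both deformation types are allowed when $d=8$. A \emph{marking} of an instanton is a diffeomorphism $\mu\colon X_\rf\to X$, and its \emph{period} is $(\mu^*[\omega],\mu^*[\Omega])$. A pair $(\xi,\varphi)\in\HH^2(X_\rf,\R)\times\HH^2(X_\rf,\C)$ is \emph{non-degenerate} if
\begin{equation}\label{eq:nondeg}
(\xi(\gamma),\varphi(\gamma))\ne(0,0)\quad\text{for all }\gamma\in\HH_2(X_\rf,\Z)\text{ with }\gamma^2=-2 .
\end{equation}
The \emph{period domain} is the set of non-degenerate pairs such that
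\begin{enumerate}
\item $\xi$ vanishes on $T$;
\item $\varphi(\gamma_2)/\varphi(\gamma_1)\in\mathrm{SL}(2,\Z)\cdot\tau$;
\item the lattice $\varphi(T)$ has covolume $(2\pi)^3c^2d$.
\end{enumerate}

\begin{rk}
Condition (3) is left implicit in \cite{LL}. It is necessary, because the tubes keep bounded area as they move to infinity, so $\Omega$ and $\Omega_{\rm mod}$ have the same periods on them. It only records the scale: a pair satisfying (1) and (2) satisfies (3) for exactly one $c$.
\end{rk}

\begin{thm}\label{main1}
Every point of the period domain is the period of a marked $\ALH^*$ gravitational instanton of type $(d,\tau,c)$.
\end{thm}

\subsection{Periods of holomorphic \texorpdfstring{$2$}{2}-forms}\label{ss:two-forms}

\begin{thm}\label{thm:forms1}
Let $\varphi\in\HH^2(X_\rf,\C)$ satisfy $\tau_1:=\varphi(\gamma_2)/\varphi(\gamma_1)\in\mathfrak h$. There are a del Pezzo triple $(Y,D,\Omega)$ of degree $d$, with $D$ of modulus $\tau_1$, and an orientation-preserving diffeomorphism $\mu\colon X_\rf\to X$ which respects $T$ and satisfies $\mu^*[\Omega]=\varphi$.
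\end{thm}

\begin{proof}
Suppose first that $Y_\rf$ has a birational morphism to $\PP^2$. Since $D_\rf$ has no exceptional component, $\bar Y=\PP^2$ and $\bar D$ is a smooth cubic. In suitable coordinates, $\bar D$ is the image of $\C/(\Z+\Z\tau_0)$ under $[\wp:\wp':1]$, with $\gamma_1,\gamma_2$ the tubes over the loops $1,\tau_0$. The centres are the images of points $z_j\in\C$. Move $\tau_0$ to $\tau_1$ along a path in $\mathfrak h$, keep the $z_j$ fixed, and blow up their images in turn. This is a smooth family of surfaces with smooth anticanonical curves, hence a differentiably trivial family of pairs. At the end of the path, a suitable multiple of the $2$-form agrees with $\varphi$ on $T$. Now apply Proposition \ref{prop:affine}.

If $Y_\rf$ is $\PP^1\times\PP^1$ or $\mathbb F_2$, blow up a point of $D_\rf$. The result $Y^+$ is $\PP^2$ blown up at two points of a smooth cubic. The new exceptional curve $\ell$ is the strict transform of the line through these points, or of the tangent line if they coincide. We have $X_\rf=X^+\setminus\ell$ and $\ell\cap X^+\cong\C$, so $\varphi$ extends to $X^+$ by the Gysin sequence. Apply the first paragraph to $Y^+$ and this extension. Throughout both deformations, the line through the two centres gives a smooth family of $(-1)$-curves transverse to the anticanonical curve. So the trivializations can be chosen to preserve it. Contract it at the end and restrict the diffeomorphism to $X_\rf$.
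\end{proof}

\subsection{Dehn twists and K\"ahler classes}\label{ss:kahler}

We use two standard facts. An embedded $2$-sphere $C$ with $C^2=-2$ in an oriented $4$-manifold has a Dehn twist, which is supported near $C$ and acts on $\HH_2$ by $\gamma\mapsto\gamma+(\gamma\cdot C)C$; see \cite{Sei}. A real divisor class on a smooth projective surface is ample, hence K\"ahler, if it has positive square and is positive on every irreducible curve \cite[Theorem 2.3.18]{Laz}.

\begin{prop}\label{prop:kahler}
Let $(Y,D,\Omega)$ be a triple, and let $\xi\in\HH^2(X,\R)$ be such that $(\xi,[\Omega])$ is non-degenerate. Assume $\xi|_T=0$ in the del Pezzo case and $\xi(F)>0$ in the elliptic case. Then there is a compactly supported diffeomorphism $g$ of $X$ such that $g^*[\Omega]=[\Omega]$ and $g^*\xi$ is the restriction of a K\"ahler class on $Y$.
\end{prop}

\begin{proof}
By \eqref{eq:image}, $\xi$ extends to a class $M\in\HH^2(Y,\R)=\operatorname{Pic}(Y)\otimes\R$. By adding a combination of components of $D$, we can make $M$ positive on each of them. This is clear in the del Pezzo case. In the elliptic case, the kernel of the intersection matrix of the components is spanned by $D$. So the degrees of $M$ on the components can be prescribed freely, subject only to $M\cdot D=\xi(F)>0$. After adding a large multiple of the nef class $D$, we also have $M^2>0$. Then $M$ lies in the positive cone.

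Let $G$ be the group generated by Dehn twists, supported in $X$, in the $(-2)$-curves contained in $X$. It acts on $Y$ and preserves the positive cone and the components of $D$. It fixes $[\Omega]$, because $\Omega$ vanishes on holomorphic curves. Fix an ample divisor $A$. The classes $(g^{-1})^*A$ are lattice points in the positive cone with square $A^2$. By the Hodge index theorem, only finitely many such points have product with $M$ below a given bound. So some $g\in G$ minimizes $g^*M\cdot A=M\cdot(g^{-1})^*A$. Put $M'=g^*M$.

Let $C\subset X$ be a $(-2)$-curve. Its twist changes $M'\cdot A$ by $(M'\cdot C)(C\cdot A)$, so $M'\cdot C\ge0$. Moreover $M'\cdot C=\xi(g_*C)\ne0$ by non-degeneracy. By adjunction and the Hodge index theorem, any other irreducible compact curve in $X$ is a whole fibre of an elliptic triple, and has the class of $D$. Thus $M'$ is positive on all compact curves in $X$ and on all components of $D$.

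A class in the positive cone is big, so $M'$ is the sum of an ample and an effective real divisor. Hence $M'\cdot C\le0$ for only finitely many irreducible curves $C$. By the previous paragraph, each of them has $D\cdot C>0$. Since $D$ is nef, $M'+mD$ is K\"ahler for large $m$. Its restriction to $X$ is $g^*\xi$.
\end{proof}

\subsection{Surjectivity in the \texorpdfstring{$\ALH^*$}{ALH*} case}\label{ss:alh-surj}

We quote the theorem of Tian--Yau \cite[Theorem 4.2]{TY}, as generalized by Hein--Sun--Viaclovsky--Zhang \cite[\S2]{HSVZ}.

\begin{thm}\label{thm:TY}
Let $(Y,D,\Omega)$ be a del Pezzo triple of degree $d$. Suppose that $D$ has modulus $\tau$ and that the periods of $\Omega$ on $T$ have covolume $(2\pi)^3c^2d$. For every K\"ahler class $M$ on $Y$, there is a K\"ahler form $\omega\in M|_X$ such that $(X,\omega,\Omega)$ is an $\ALH^*$ gravitational instanton of type $(d,\tau,c)$.
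\end{thm}

The construction in \cite{HSVZ} is for $c=1$ and for K\"ahler classes in the image of $\HH^2_c(X)$. Other values of $c$ follow by scaling. The class $M|_X$ lies in that image because $M-\frac{M\cdot D}{d}D$ vanishes on $D$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $(\xi,\varphi)$ lie in the period domain. Theorem \ref{thm:forms1} gives $(Y,D,\Omega)$ and $\mu$ with $\mu^*[\Omega]=\varphi$. Proposition \ref{prop:kahler}, applied to $(\mu^{-1})^*\xi$, gives a diffeomorphism $g$. Theorem \ref{thm:TY} then gives an instanton $(X,\omega,\Omega)$ of type $(d,\tau,c)$ with $[\omega]=g^*(\mu^{-1})^*\xi$. With the marking $g^{-1}\circ\mu$, its period is $(\xi,\varphi)$.
\end{proof}

\section{The period domains in the \texorpdfstring{$\ALG$}{ALG} and \texorpdfstring{$\ALG^*$}{ALG*} cases}\label{s:alg}

\subsection{Constructions of elliptic \texorpdfstring{$(Y,D)$}{(Y,D)} with a prescribed end}\label{ss:elliptic}

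Let $(Y,D,\Omega)$ be an elliptic triple, with fibration $s\colon X\to\C$. We first record the data which will determine the model at infinity.

Suppose that $D$ has finite monodromy. Then the moduli of the fibres have a limit $\tau\in\mathfrak h/\mathrm{SL}(2,\Z)$ as $s\to\infty$, and this limit depends only on the scheme $D$. For type $\mathrm I_0^*$, it is the modulus of the double cover of the central component branched where the other four components meet it. For the other types it is fixed by the type.

Suppose that $D$ has type $\mathrm I_\nu^*$ with $\nu\ge1$. By Kodaira's normal form (\cite{Kod}; see \cite[\S2.2]{CV}), the end of $X$ is the quotient of $\{(u,v)\in\C^2:0<|u|<R\}$ by
\begin{equation}\label{eq:kodaira}
v\sim v+1,\qquad v\sim v+\tau(u),\qquad (u,v)\sim(-u,-v),\qquad\text{where }\tau(u)=\frac{\nu}{\pi i}\log u .
\end{equation}
Here $u^2$ is a coordinate on the base at $s=\infty$, and $\Omega=f(u^2)\,u^{-2}du\wedge dv$ with $f$ holomorphic and $\Lambda:=f(0)\ne0$.

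We can read off $\Lambda^{2\nu}$ from the minimal Weierstrass equation. Since $ds\wedge dx/y$ has divisor $-D$, this equation can be scaled so that
\[
y^2=4x^3-g_2(s)x-g_3(s),\qquad\Omega=ds\wedge dx/y .
\]
Put $\Delta=g_2^3-27g_3^2$. As sections of $\mathcal O(4),\mathcal O(6),\mathcal O(12)$, the polynomials $g_2,g_3,\Delta$ vanish to orders $2,3,6+\nu$ at a fibre of type $\mathrm I_\nu^*$; see \cite{Mir}. Therefore
\begin{equation}\label{eq:degrees}
\deg g_2=2,\qquad\deg g_3=3,\qquad\deg\Delta=6-\nu .
\end{equation}
On a fibre, $dx/y=\varpi\,dv$ with $\varpi=f(u^2)u^{-2}\,du/ds$. As $u\to0$ we have $ds/du\sim-2s/u$, so $4s^2\varpi^2\sim\Lambda^2u^{-2}$. Also $q=e^{2\pi i\tau(u)}=u^{2\nu}$. The $q$-expansions for the lattice $\varpi(\Z+\Z\tau(u))$ give $g_2/g_3\sim 9\varpi^2/(2\pi^2)$ and $\Delta/g_2^3\sim1728\,q$. Hence, with a constant $C_\nu\neq0$ depending only on $\nu$,
\begin{equation}\label{eq:Lambda}
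\Lambda^{2\nu}=\lim_{s\to\infty}(4s^2\varpi^2)^\nu q
=C_\nu\lim_{s\to\infty}\Bigl(\frac{s^2g_2}{g_3}\Bigr)^{\nu}\frac{\Delta}{g_2^3}.
\end{equation}
So $\Lambda^{2\nu}$ is determined by the leading coefficients of $g_2$, $g_3$ and $\Delta$.

\begin{defn}
The \emph{invariants at infinity} of an elliptic triple are the Kodaira type of $D$, together with $\tau$ if the monodromy is finite, or with $\Lambda^{2\nu}$ if it is infinite.
\end{defn}

\begin{thm}\label{thm:forms2}
Let $(Y,D,\Omega)$ be an elliptic triple, and let $\varphi\in\HH^2(X,\C)$ satisfy $\varphi(F)=0$. There are an elliptic triple $(Y',D',\Omega')$ with the same invariants at infinity and an orientation-preserving diffeomorphism $\mu\colon X\to X'$ which respects $F$ and satisfies $\mu^*[\Omega']=\varphi$.
\end{thm}

\begin{proof}
Since $T=0$, Proposition \ref{prop:affine} gives $t\in\C^n$ with $[\Omega_t]=\varphi$. We have $\int_F\Omega=0$ and $e_j(F)=-K_Y\cdot e_j=1$, so $t$ lies in the hyperplane
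\[
Z=\{t\in\C^n:t_1+\dots+t_n=0\}.
\]
By the next two lemmas we may take $(Y',D',\Omega')=(Y_t,D_t,\Omega_t)$. The diffeomorphism of \S\ref{ss:slide} extends to $Y$ and preserves the canonical class, so it respects $F$.
\end{proof}

\begin{lem}\label{lem:elliptic}
For $t\in Z$ we have $h^0(Y_t,\mathcal O(D_t))=2$, and the pencil $|D_t|$ makes $(Y_t,D_t,\Omega_t)$ an elliptic triple.
\end{lem}

\begin{proof}
Identify $D_t$ and $\bar D$ with $D$. Each blow-up twists the normal bundle of the polar divisor by minus its centre, and $\mathcal O(D)|_D$ is trivial. So
\[
\mathcal O(D_t)|_{D_t}\cong\mathcal O_D\bigl(\textstyle\sum p_j-\sum p_j(t)\bigr).
\]
We show that this bundle is trivial. On each component $B\cong\C$ of $\bar D^\circ$, choose a coordinate $x$ with $dx=\rho$ and put
\[
h_B=\prod_{j:\,p_j\in B}\frac{x-x(p_j)-t_j}{x-x(p_j)} .
\]
Expanding at $x=\infty$, we see that $h_B\to1$ and that the residues of $h_B\rho$ on $B$ add up to $-\sum_{p_j\in B}t_j$. The total over all $B$ is zero.

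Since $\HH^1(Y,K_Y)=0$, we have $\HH^0(\mathcal O_D)=\C$. The dualizing sheaf of $D$ is trivialized by the residue of $\Omega$. By Serre duality on the possibly non-reduced curve $D$ \cite[II.4--II.6]{BHPV}, the total residue against $\rho$ is thus the only obstruction to prescribing principal parts at smooth points. So there is a rational function $h$ on $D$, regular away from the $p_j$, with the same principal parts as the $h_B$.

The set $\bar D\setminus\bar D^\circ$ is a point or a connected union of projective lines, so $h$ takes a single value on it. Add a constant to make this value $1$. Then $h-h_B$ is regular on $B$ and tends to $0$ at infinity, so it vanishes. Thus $h$ is a unit along $\bar D\setminus\bar D^\circ$ and has divisor $\sum p_j(t)-\sum p_j$, as required.

We now have an exact sequence $0\to\mathcal O_{Y_t}\to\mathcal O(D_t)\to\mathcal O_{D_t}\to0$, and $\HH^1(\mathcal O_{Y_t})=0$. Hence $|D_t|=|-K_{Y_t}|$ is a pencil without base points. Its members are connected because $\HH^1(K_{Y_t})=0$. By adjunction it is a relatively minimal fibration of genus one, and any $(-1)$-curve is a section.
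\end{proof}

\begin{lem}\label{lem:invariants}
The invariants at infinity of $(Y_t,D_t,\Omega_t)$ do not depend on $t\in Z$.
\end{lem}

\begin{proof}
Since $D_t\cong D$, only $\Lambda^{2\nu}$ needs an argument. The centres move by translations of affine lines, so $\mathcal Y\to\C^n$ is an algebraic family. By Lemma \ref{lem:elliptic} and Grauert's theorem, the spaces $\HH^0(Y_t,\mathcal O(D_t))$ form an algebraic vector bundle of rank two on the affine space $Z$. Its quotient by the constant functions is a line bundle, hence trivial. Lifting a generator gives a regular function $s$ on $\mathcal X|_Z$ which restricts to the elliptic fibration on each $X_t$.

The Weierstrass invariants $g_2(t,s)$ and $g_3(t,s)$ of the fibres, taken with the $1$-forms $\Omega_t/ds$, are regular on the Zariski open subset of $Z\times\C$ over which the fibres are smooth. For each $t$ they are polynomials in $s$ with the degrees \eqref{eq:degrees}. Near a given $t$, interpolate at four values of $s$ with smooth fibres. This shows that their coefficients are regular functions on $Z$. By \eqref{eq:degrees}, the leading coefficients of $g_2$, $g_3$ and $\Delta$ are then polynomials on $Z$ without zeros. So they are constant, and \eqref{eq:Lambda} finishes the proof.
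\end{proof}

\subsection{\texorpdfstring{$\ALG$}{ALG} and \texorpdfstring{$\ALG^*$}{ALG*} gravitational instantons and their periods}\label{ss:alg}

Choose $L>0$ and a column of the following table, where $\zeta=e^{2\pi i/3}$.
\[
\begin{array}{c|ccccccc}
D&\mathrm I_0^*&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\ \hline
\beta&1/2&1/6&1/4&1/3&2/3&3/4&5/6\\
\tau&\text{any}&\zeta&i&\zeta&\zeta&i&\zeta
\end{array}
\]
The model $\ALG(\beta,\tau,L)$ is $\{|u|>R,\ 0\le\arg u\le2\pi\beta\}\times\C/(\Z+\Z\tau)$, with its two sides glued by $(u,v)\sim(e^{2\pi i\beta}u,e^{-2\pi i\beta}v)$, and with
\[
\omega_{\rm mod}=\tfrac i2L^2(du\wedge d\bar u+dv\wedge d\bar v),\qquad\Omega_{\rm mod}=L^2du\wedge dv .
\]
Its fibres have area $\varepsilon=L^2\im\tau$.

For $1\le\nu\le4$, $\varepsilon>0$ and $\Lambda\in\C^*$, the model $\ALG^*(\nu,\varepsilon,\Lambda)$ is the space \eqref{eq:kodaira} with
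\begin{equation}\label{eq:semiflat}
\omega_{\rm mod}=\frac i2\Bigl(\frac{|\Lambda|^2\im\tau(u)}{\varepsilon|u|^4}\,du\wedge d\bar u+\frac{\varepsilon}{\im\tau(u)}\,\vartheta\wedge\bar\vartheta\Bigr),\qquad
\Omega_{\rm mod}=\Lambda\,\frac{du\wedge dv}{u^2},
\end{equation}
where $\vartheta=dv-\frac{\im v}{\im\tau(u)}\,d\tau(u)$. Its fibres have area $\varepsilon$. Multiplying $u$ by a $2\nu$-th root of unity shows that only $\Lambda^{2\nu}$ matters. The model $\ALG^*(\nu,\varepsilon)$ of \cite{LL} corresponds to one fixed value of $\Lambda$; we allow all values.

In both cases, a model is specified by invariants at infinity and a fibre area $\varepsilon$. Fix a model and a reference instanton $(X_\rf,\omega_\rf,\Omega_\rf)$ asymptotic to it. Let $F\in\HH_2(X_\rf,\Z)$ be the class of the model fibre. Markings and periods are defined as in \S\ref{ss:alh}. The \emph{period domain} is the set of pairs $(\xi,\varphi)$ which satisfy \eqref{eq:nondeg} and
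\[
\xi(F)=\varepsilon,\qquad\varphi(F)=0 .
\]

\begin{thm}\label{main2}
For every $\ALG$ or $\ALG^*$ model, each point of the period domain is the period of a marked gravitational instanton asymptotic to that model.
\end{thm}

We apply the following compactification theorem to the reference instanton only.

\begin{thm}[{\cite{CC1}, \cite[Theorems 1.2--1.4]{CC3}, \cite[Theorem A(1)]{CV}}]\label{thm:unif}
If $(X,\omega,\Omega)$ is asymptotic to an $\ALG$ or $\ALG^*$ model, then $X=Y\setminus D$ for an elliptic triple $(Y,D,\Omega)$. Its fibre class, the Kodaira type of $D$ and, in the $\ALG$ case, the limiting modulus $\tau$ are those of the model.
\end{thm}

\subsection{Surjectivity in the \texorpdfstring{$\ALG$}{ALG} and \texorpdfstring{$\ALG^*$}{ALG*} cases}\label{ss:alg-surj}

We quote Hein's existence theorem, as extended by Chen--Chen and Chen--Viaclovsky.

\begin{thm}\label{thm:Hein}
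Let $(Y,D,\Omega)$ be an elliptic triple and $M$ a K\"ahler class on $Y$. There is a K\"ahler form $\omega\in M|_X$ such that $(X,\omega,\Omega)$ is a gravitational instanton. It is asymptotic to the model with fibre area $M\cdot D$ and with the invariants at infinity of $(Y,D,\Omega)$.
\end{thm}

Hein \cite[Theorems 1.3 and 1.5]{Hein} constructs these metrics, asymptotic to the semi-flat metric, for large multiples of $\Omega$. The restriction on the multiple is removed in \cite[Theorems 1.4(1) and 4.3]{CC3} for finite monodromy, and in \cite[Theorem A(2)]{CV} for $\mathrm I_\nu^*$.

The last reference uses other parameters. It prescribes a Gibbons--Hawking constant $\kappa_0\in\R$ and produces the metric for a multiple $c\,\Omega$, $c>0$. For fixed fibre area, $\kappa_0$ is a non-constant affine function of $\log(c|\Lambda|)$ by \cite[Proposition 2.3 and Remark 2.4]{CV}. So we may choose $\kappa_0$ to make $c=1$. The semi-flat structure is then \eqref{eq:semiflat} with $f(u^2)=\Lambda+O(u^2)$ in place of $\Lambda$, which is asymptotic to our model.

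\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{thm:unif}, $X_\rf$ comes from an elliptic triple. Rescaling its $2$-form if necessary, we may assume that this triple has the invariants at infinity of the model. Let $(\xi,\varphi)$ lie in the period domain. Theorem \ref{thm:forms2} gives an elliptic triple $(Y,D,\Omega)$ with the same invariants and a diffeomorphism $\mu\colon X_\rf\to X$ with $\mu^*[\Omega]=\varphi$.

Proposition \ref{prop:kahler}, applied to $(\mu^{-1})^*\xi$, gives a diffeomorphism $g$ and a K\"ahler class $M$ with $M|_X=g^*(\mu^{-1})^*\xi$. Since $g$ has compact support, it fixes $F$, so $M\cdot D=\varepsilon$. Theorem \ref{thm:Hein} gives an instanton $(X,\omega,\Omega)$ with $[\omega]=M|_X$ which is asymptotic to the given model. With the marking $g^{-1}\circ\mu$, its period is $(\xi,\varphi)$.
\end{proof}

\begin{rk}
The Torelli theorems of \cite{CVZ} concern instantons with decay rate $\delta=2$. Theorem \ref{main2} also holds with this rate. For $\ALG^*$, and for $\ALG$ with $\beta\le1/2$, it is a matter of choosing coordinates at infinity; see \cite[\S1]{CV}. For $\beta>1/2$, \cite[Theorem F]{CV} replaces any $\ALG$ instanton by one with rate $2$ and the same model and periods.
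\end{rk}

\begin{thebibliography}{FMSW}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Ca1]{Cao1} S.~Cao, \emph{Periods, isomonodromy, and modularity of ALG/ALG$^*$ gravitational instantons}, arXiv:2611.25623.

\bibitem[Ca2]{Cao2} S.~Cao, \emph{Asymptotics of Hitchin metrics and modularity of exceptional ALG gravitational instantons}, arXiv:2611.25655.

\bibitem[CT]{CT} A.~S.~Carstea and T.~Takenawa, \emph{A classification of two dimensional integrable mappings and rational elliptic surfaces}, arXiv:1005.3586.

\bibitem[CC1]{CC1} G.~Chen and X.~Chen, \emph{Gravitational instantons with faster than quadratic curvature decay.~I}, Acta Math. \textbf{227} (2021).

\bibitem[CC3]{CC3} G.~Chen and X.~Chen, \emph{Gravitational instantons with faster than quadratic curvature decay (III)}, Math. Ann. \textbf{380} (2021); numbering as in arXiv:1603.08465.

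\bibitem[CV]{CV} G.~Chen and J.~Viaclovsky, \emph{Gravitational instantons with quadratic volume growth}, J. London Math. Soc. \textbf{109} (2024); numbering as in arXiv:2110.06498.

\bibitem[CVZ]{CVZ} G.~Chen, J.~Viaclovsky and R.~Zhang, \emph{Torelli-type theorems for gravitational instantons with quadratic volume growth}, Duke Math. J. \textbf{173} (2024); arXiv:2112.07504.

\bibitem[CJL]{CJL} T.~Collins, A.~Jacob and Y.-S.~Lin, \emph{The Torelli theorem for $ALH^*$ gravitational instantons}, arXiv:2111.09260.

\bibitem[DFY]{DFY} P.~Dimakis, L.~Fredrickson and A.~Yae, \emph{Hyperk\"ahler periods in families of parabolic Higgs bundle moduli spaces}, arXiv:2611.21990.

\bibitem[FMSW]{FMSW} L.~Fredrickson, R.~Mazzeo, J.~Swoboda and H.~Weiss, \emph{ALG gravitational instantons and Hitchin moduli spaces, I: Torelli parameters}, arXiv:2603.17020.

\bibitem[Fr]{Fr} R.~Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

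\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. \textbf{151} (2015), 265--291.

\bibitem[He]{Hein} H.-J.~Hein, \emph{Gravitational instantons from rational elliptic surfaces}, J. Amer. Math. Soc. \textbf{25} (2012), 355--393.

\bibitem[HSVZ]{HSVZ} H.-J.~Hein, S.~Sun, J.~Viaclovsky and R.~Zhang, \emph{Asymptotically Calabi metrics and weak Fano manifolds}, Geom. Topol. \textbf{29} (2025), 2547--2569; arXiv:2111.09287.

\bibitem[Hi]{Hit} N.~Hitchin, \emph{Deformations of holomorphic Poisson manifolds}, Mosc. Math. J. \textbf{12} (2012); arXiv:1105.4775.

\bibitem[Ko]{Kod} K.~Kodaira, \emph{On compact analytic surfaces. II}, Ann. of Math. \textbf{77} (1963), 563--626.

\bibitem[Kr]{Kro} P.~B.~Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients} and \emph{A Torelli-type theorem for gravitational instantons}, J. Differential Geom. \textbf{29} (1989), 665--683 and 685--697.

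\bibitem[La]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry. I}, Springer, 2004.

\bibitem[LL]{LL} T.-J.~Lee and Y.-S.~Lin, \emph{Period domains for gravitational instantons}, arXiv:2208.13083.

\bibitem[Lo]{Lo} E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. \textbf{114} (1981), 267--322.

\bibitem[Mi]{Mir} R.~Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem[Sa]{Sak} H.~Sakai, \emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. \textbf{220} (2001), 165--229.

\bibitem[Se]{Sei} P.~Seidel, \emph{Lectures on four-dimensional Dehn twists}, in: Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. \textbf{1938}, Springer, 2008.

\bibitem[SZ]{SZ} S.~Sun and R.~Zhang, \emph{Collapsing geometry of hyperk\"ahler 4-manifolds and applications}, Acta Math. \textbf{232} (2024).

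\bibitem[TY]{TY} G.~Tian and S.-T.~Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature. I}, J. Amer. Math. Soc. \textbf{3} (1990), 579--609.

\end{thebibliography}

\end{document}
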